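\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\DB}{\underline{\Omega}^0}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\lcg}{lcg}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Du Bois bounds for log centers]{Sharp Du Bois bounds for log centers,
independent of the ambient dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lcg(n)$ be the gap below $1$ in the set of $n$-dimensional log canonical
thresholds, and let $V$ be a union of log centers of a log canonical pair of any
dimension. We prove that if $\mld(V)<\lcg(k+2)$, then $\cO_V\to\DB_V$ is an
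isomorphism on cohomology sheaves in degrees $\le k$. The bound is optimal for
every $k$, and the case $k=0$ is Koll\'ar's $\frac16$-theorem on seminormality.
We deduce that a $d$-dimensional log center with $\mld<\lcg(d+1)$ is Du Bois.
This strengthens a theorem of Koll\'ar and Kov\'acs and answers one of their
questions.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb C$ with the terminology of \cite{KM,Kol13}. Closed subsets
carry their reduced structure, and points need not be closed.

A \emph{crepant log structure} $g\colon(Y,\Delta)\to X$ is a projective morphism
of normal varieties with $g_*\cO_Y=\cO_X$, where $\Delta$ is an effective
$\Q$-divisor, $(Y,\Delta)$ is lc, and $K_Y+\Delta\sim_{\Q,g}0$. The main example
is the identity map of an lc pair.

For an irreducible closed $Z\subsetneq X$, let $\mld(Z)$ be the minimum of the log
discrepancies $1+a(E,Y,\Delta)$ of the divisors $E$ over $Y$ whose image in $X$ is
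$Z$. Put $\mld(X)=0$ and $\mld(x)=\mld(\overline{\{x\}})$. We call $Z$ a
\emph{log center} if $\mld(Z)<1$, and an \emph{lc center} if $\mld(Z)=0$. The lc
centers other than $X$ are called \emph{proper}. For a closed set $V$ with
irreducible components $V_i$, put $\mld(V)=\max_i\mld(V_i)$.

The \emph{log canonical gap} $\lcg(n)$ is the largest number with the following
property \cite[Def.~3]{KK25}: if $U$ is $\Q$-factorial of dimension $n$, $B$ is an
effective $\mathbb Z$-divisor, and $(U,cB)$ is lc for some $c>1-\lcg(n)$, then
$(U,B)$ is lc. It is positive by \cite{HMX}. One has
\[
\lcg(1)=\tfrac12,\qquad \lcg(2)=\tfrac16,\qquad \lcg(3)=\tfrac1{42},\qquad
\lcg(4)\le\tfrac1{1806},
\]
and $\lcg(n)$ tends to $0$ at least doubly exponentially; see \cite[5.5]{Kol94}
and \cite[Def.~3]{KK25}.

\subsection*{Previous results}
If $\mld(V)=0$, then $V$ is seminormal by Ambro and Fujino \cite{Amb,Fuj}, and
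Du Bois by Koll\'ar and Kov\'acs \cite{KK10}. For positive $\mld(V)$ the best
results I know are these.
\begin{itemize}
\item (Koll\'ar \cite[Thm.~2]{Kol14}; see also \cite[Ch.~7]{Kol13}.) For an lc
pair, $V$ is seminormal if $\mld(V)<\frac16$. Also
$\mld(V_1\cap V_2)\le\mld(V_1)+\mld(V_2)$ whenever the right side is less
than~$1$.
\item (Koll\'ar--Kov\'acs \cite[Thms.~1 and 12]{KK25}.) $V$ is Du Bois if
$\mld(V)<\lcg(\dim Y)$.
\end{itemize}
The first bound is independent of the dimension, while the second tends to $0$ as
the ambient dimension grows. Koll\'ar and Kov\'acs ask \cite[Question~17]{KK25}
whether $V$ is Du Bois as soon as $\mld(V_i)<\lcg(\dim Z_i)$ for all $i$, where
$Z_i$ is the minimal lc center containing $V_i$.

\subsection*{New results}
Let $\DB_V$ be the degree zero graded piece of the Du Bois complex, and let
$V^{sn}$ be the seminormalization of $V$. Then $\cH^0(\DB_V)=\cO_{V^{sn}}$. Define
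the \emph{defect sheaves}
\[
\delta^0(V)=\cO_{V^{sn}}/\cO_V,\qquad \delta^j(V)=\cH^j(\DB_V)\quad(j\ge1).
\]
So $V$ is seminormal iff $\delta^0(V)=0$, and Du Bois iff all $\delta^j(V)$ vanish.
In the statements below, $g\colon(Y,\Delta)\to X$ is a crepant log structure and
$V\subset X$ is a closed set with irreducible components $V_i$.

\begin{thm}\label{main}
Let $k\ge0$. If $\mld(V)<\lcg(k+2)$, then $\delta^j(V)=0$ for all $j\le k$. More
generally, it suffices that
\[
\mld(V_i)<\lcg\bigl(\min\{k+2,\ \dim V_i+1\}\bigr)
\]
for every positive-dimensional component $V_i$.
\end{thm}

Taking $k$ large gives the following.

\begin{cor}\label{corDB}
If $\mld(V_i)<\lcg(\dim V_i+1)$ for every $i$, then $V$ is Du Bois.
\end{cor}

The function $\lcg$ is strictly decreasing (Lemma~\ref{gap}). So
Corollary~\ref{corDB} contains the Koll\'ar--Kov\'acs theorem, and strictly
improves its bound for every component of dimension at most $\dim Y-2$. It also
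answers their question affirmatively: either $V_i=Z_i$ and $\mld(V_i)=0$, or
$\dim V_i+1\le\dim Z_i$.

For example, in an lc pair of any dimension, every surface with
$\mld<\frac1{42}$ is Du Bois, and every closed set $V$ with
$\mld(V)<\frac1{42}$ has $\cH^1(\DB_V)=0$. The constants are optimal in all
degrees, dimensions and codimensions.

\begin{prop}\label{sharp}
For all $n>d>k\ge0$ there is an $n$-dimensional lc pair with a closed subset $V$
of pure dimension $d$ such that $\mld(V)=\lcg(k+2)$ and $\delta^k(V)\ne0$.
\end{prop}

The next two theorems locate the defect at and beyond the optimal bound.

\begin{thm}\label{first}
Let $k\ge0$, assume $\mld(V)<\lcg(k+1)$, and let $x$ be an associated point of
$\delta^k(V)$.
\begin{enumerate}
\item If $\mld(V)\le\lcg(k+2)$, then $\mld(x)=0$.
\item If $S$ is an effective Cartier divisor on $X$ and $(Y,\Delta+g^*S)$ is lc,
then $x\notin S$.
\end{enumerate}
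\end{thm}

By (1), for klt pairs the weak inequality $\mld(V)\le\lcg(k+2)$ already gives
$\delta^j(V)=0$ for $j\le k$. Part (2) says that $\delta^k(V)$ is flat in a locally
stable family over a smooth curve. It is an analog in all degrees of the
$\frac12$-theorem \cite[Thm.~16]{Kol14}.

\begin{thm}\label{zero}
Assume $\epsilon:=\mld(V)<1$, and let $V^\nu$ be the normalization of $V$.
\begin{enumerate}
\item Every associated point $x$ of $\cO_{V^\nu}/\cO_V$ has $\mld(x)\le2\epsilon$.
\item Every associated point $x$ of $\delta^0(V)$ has
$\mld(x)\le\min\{2\epsilon,\,6\epsilon-1\}$.
\end{enumerate}
\end{thm}

Since $\mld(x)\ge0$, part (2) contains the $\frac16$-theorem. It is sharp for every
rational $\epsilon\in[\frac16,1)$. Indeed, the exceptional curves of the minimal
log resolution of $\bigl(\A^2,(1-\epsilon)(u^2=v^3)\bigr)$ have log discrepancies
$2\epsilon$, $3\epsilon$ and $6\epsilon-1$.

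\subsection*{Method and credits}
We use Koll\'ar's models \cite{Kol14}, on which the preimage of $V$ is a divisor.
We treat lc centers by the adjunction and splitting arguments of \cite{KK10,KK25}.
The use of splittings together with local cohomology goes back to Kov\'acs
\cite{Kov99}; see also \cite{GM}.

These methods produce a divisor $B$ on a klt variety $W$. The proof in \cite{KK25}
needs $(W,B)$ to be lc everywhere, and this is where $\dim Y$ enters. Here $(W,B)$
need not be lc. The new point is that, because $\cO_W(-B)$ is Cohen--Macaulay, a
defect of $V$ in degree $k$ forces a non-lc point of $(W,B)$ of codimension at most
$k+2$.

\section{A descent lemma}

For a complex $K$ and a point $x$, write $H^j_x(K)=H^j_{\mathfrak m_x}(K_x)$. Let
$Z$ be a reduced separated scheme of finite type, and let $T\subset Z$ be closed
with ideal sheaf $I_T$. The Du Bois complex of the pair sits in a triangle
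$\DB_{Z,T}\to\DB_Z\to\DB_T\xrightarrow{+1}$. There is a natural map
$I_T\to\DB_{Z,T}$, functorial for morphisms of pairs. Let $C_{Z,T}$ be its cone,
and put $C_Z=C_{Z,\emptyset}$. These are bounded complexes with coherent
cohomology, and there is a triangle
\begin{equation}\label{tri}
C_{Z,T}\longrightarrow C_Z\longrightarrow C_T\xrightarrow{\ +1\ }.
\end{equation}
See \cite[\S3]{Kov11} or \cite[Ch.~6]{Kol13}. The complex $C_Z$ lives in degrees
$\ge0$, and $\cH^j(C_Z)=\delta^j(Z)$. Hence, if $\delta^j(Z)=0$ for all $j<k$, then
\begin{equation}\label{ass}
H^k_x(C_Z)\neq0\iff x\text{ is an associated point of }\delta^k(Z).
\end{equation}

The injectivity theorem of Kov\'acs and Schwede \cite[Thm.~3.2]{KS} says that, for
every such pair, the map
\[
R\mathcal Hom(\DB_{Z,T},\omega_Z^\bullet)\to R\mathcal Hom(I_T,\omega_Z^\bullet)
\]
is injective on all cohomology sheaves. By local duality,
$H^j_x(I_T)\to H^j_x(\DB_{Z,T})$ is surjective for all $j$ and $x$. Therefore
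\begin{equation}\label{ker}
H^j_x(C_{Z,T})\cong\ker\bigl(H^{j+1}_x(I_T)\to H^{j+1}_x(\DB_{Z,T})\bigr).
\end{equation}

\begin{lem}\label{descent}
Let $W$ be a klt variety and $B$ a reduced $\Q$-Cartier divisor on $W$. Let
$p\colon W\to Z$ be a proper morphism with $p(B)\subset T$, such that
$I_T\to Rp_*\cO_W(-B)$ has a left inverse. If $H^{m-1}_x(C_{Z,T})\neq0$, then there
is a point $y\in W$ of codimension at most $m$ such that $p(y)=x$ and $(W,B)$ is
not lc at $y$.
\end{lem}

\begin{proof}
By \eqref{ker} there is a nonzero $\eta\in H^m_x(I_T)$ that maps to zero in
$H^m_x(\DB_{Z,T})$. Its image in $H^m_x(Rp_*\cO_W(-B))$ is nonzero because of the
left inverse. By functoriality, this image maps to zero in
$H^m_x(Rp_*\DB_{W,B})$. Hence $H^{m-1}_x(Rp_*C)\neq0$, where $C=C_{W,B}$.

Base change to $\Spec\cO_{Z,x}$, and let $P$ be the closed fiber. Then
$H^{m-1}_P(W,C)\ne0$. So the smallest $j$ for which the local cohomology sheaf
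$\cH^j_P(C)$ is nonzero satisfies $j\le m-1$. Let $y\in P$ be an associated point
of this quasi-coherent sheaf. By the minimality of $j$,
\[
H^j_y(C)=H^0_y\bigl(\cH^j_P(C)\bigr)\neq0 .
\]
Now \eqref{ker} for the pair $(W,B)$ gives $H^{j+1}_y(\cO_W(-B))\ne0$. The sheaf
$\cO_W(-B)$ is Cohen--Macaulay \cite[5.25]{KM}, so $y$ has codimension $j+1\le m$.

If $(W,B)$ were lc at $y$, then $W$ and $B$ would be Du Bois near $y$
\cite[Thm.~1.4]{KK10}. By \eqref{tri} we would get $C_y=0$, a contradiction.
\end{proof}

\section{Gaps and models}

\begin{lem}\label{gap}
Let $n\ge1$.
\begin{enumerate}
\item Let $(U,\Sigma)$ be lc with $\Sigma$ reduced, possibly zero. Let $B$ be an
effective $\Q$-Cartier $\mathbb Z$-divisor and $u\in U$ a point of codimension at
most $n$. If $(U,\Sigma+cB)$ is lc at $u$ for some $c>1-\lcg(n)$, then
$(U,\Sigma+B)$ is lc at $u$.
\item There are an $n$-dimensional lc variety $U$ with $K_U$ Cartier and a divisor
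$B=(f=0)$ on $U$ with lc threshold $1-\lcg(n)$.
\item $\lcg(n+1)<\lcg(n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $c<1$ and that $(U,\Sigma+cB)$ is lc. Cut by
$\dim\overline{\{u\}}$ general hyperplanes and then multiply by an affine space.
This reduces us to $\dim U=n$. Let $(U',\Sigma')$ be a $\Q$-factorial dlt
modification of $(U,\Sigma)$; then $\Sigma'$ is reduced. As $B$ contains no lc
center of $(U,\Sigma)$, its pullback $B'$ is its birational transform, hence a
$\mathbb Z$-divisor. The pair $(U',c(\Sigma'+B'))$ is lc. So $(U',\Sigma'+B')$ is
lc by the definition of $\lcg(n)$, and so is $(U,\Sigma+B)$.

(2) By the ACC for lc thresholds \cite[Thm.~1.1]{HMX}, the thresholds $<1$ of
effective $\mathbb Z$-divisors on $\Q$-factorial lc $n$-folds have a maximum. It
equals $1-\lcg(n)$. Take a germ attaining it, and pass to index one covers for
$K_U$ and $B$. These covers do not change the threshold \cite[5.20]{KM}.

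(3) Take $U$ and $f$ as in (2), and put $b=1-\lcg(n)$. Consider the ideal $(f,z^N)$
on $U\times\A^1_z$. It becomes monomial on the product of $\A^1$ with a log
resolution of $(U,B)$. So its lc threshold is the infimum of
\[
\frac{A(w)+s}{\min\{w(f),\,Ns\}},
\]
where $s>0$, $w$ runs over the monomial valuations of the resolution, and $A(w)$
is the log discrepancy with respect to $U$. We have $A(w)\ge b\,w(f)$, with
equality for some $w$ with $w(f)>0$. So the infimum is $b+\frac1N$. Choose $N$
with $b+\frac1N<1$. By Bertini's theorem, a general divisor $(f+\lambda z^N=0)$
has the same threshold. Now (1) gives $b+\frac1N\le1-\lcg(n+1)$.
\end{proof}

Our theorems are local on $X$. From now on we assume that $X$ is affine and
$K_Y+\Delta\sim_\Q0$. We use three known facts.
\begin{enumerate}
\item[(F1)] $X$ is Du Bois \cite[Thm.~1.5]{KK10}. So we may always assume
$\emptyset\ne V\neq X$.
\item[(F2)] There are finitely many lc centers in $X$. Each is normal outside the
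union of the lc centers strictly contained in it. See \cite{Amb,Fuj},
\cite[Ch.~4]{Kol13} and \cite[Notation~13]{KK25}.
\item[(F3)] Let $h\colon W\to Z$ be projective, $(W,\Gamma)$ klt, and $L$ a
$\Q$-Cartier $\mathbb Z$-divisor with $L\sim_\Q K_W+\Gamma$. Then
$h_*\cO_W(L)\to Rh_*\cO_W(L)$ has a left inverse. This is Koll\'ar's decomposition
theorem \cite[Thm.~3.1]{Kol86}, \cite[10.41]{Kol13}, in the form used in the proof
of \cite[Thm.~6]{KK25}.
\end{enumerate}

The next lemma is the construction of \cite{Kol14,KK25}.

\begin{lem}\label{model}
Let $\emptyset\neq V\subsetneq X$ be closed, and let $c$ be rational with
$0<c\le1-\mld(V)$. After replacing $(Y,\Delta)$ by a crepant birational model over
$X$, we may assume:
\begin{enumerate}
\item $Y$ is $\Q$-factorial and klt;
\item $D=g^{-1}(V)$ is a reduced divisor with $cD\le\Delta$, and each component of
$D$ dominates a component of $V$;
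\item $(Y,\Delta-cD)$ is dlt and $-D$ is semiample.
\end{enumerate}
\end{lem}

\begin{proof}
For each $V_i$ choose a divisor $D_i$ over $Y$ computing $\mld(V_i)<1$. By
\cite[1.38]{Kol13} we may assume that $(Y,\Delta)$ is $\Q$-factorial and dlt and
that all $D_i$ are divisors on $Y$. Put $D=\sum D_i$. Then $cD\le\Delta$ and
$g(D)=V$.

Since $K_Y+\Delta\sim_\Q0$, the $(K_Y+\Delta-cD)$-MMP over $X$ with ample scaling
ends with a good minimal model or a Mori fiber space
\cite[Thm.~1.1]{Bir}, \cite[Thm.~1.6]{HX}. The second case does not occur, because
$D$ does not dominate $X$. Let $g'\colon(Y',\Delta')\to X$ be the result, and let
$D'$ be the transform of $D$. This model is crepant to $(Y,\Delta)$ and satisfies
(1) and (3).

On a common resolution, the negativity lemma shows that the pullback of $D'$ is at
least the pullback of $D$. Hence $g'(D')=V$. Since $-D'$ is $g'$-nef and the fibers
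are connected, every fiber that meets $D'$ is contained in $D'$. This gives (2).
\end{proof}

\section{Proof of Theorem~\ref{zero}}

Put $c=1-\epsilon$ and take the model of Lemma~\ref{model}. Then $(Y,\Delta)$ is
lc, $(Y,\Delta-cD)$ is dlt, $K_Y+\Delta\sim_\Q0$, and $-D$ is $g$-nef. Under these
hypotheses, \cite[Lemma~11]{Kol14} states that $g_*\cO_D=\cO_V$.

Base change to $\Spec\cO_{X,x}$. Choose $\phi\in\cO_{V^\nu}$ whose class modulo
$\cO_V$ has annihilator $\mathfrak m_x$. In case (2), choose
$\phi\in\cO_{V^{sn}}$. The generic points of $D$ map to generic points of $V$, so
$\psi=g^*\phi$ is a rational function on $D$, integral over $\cO_D$. In case (2) it
lies in $\cO_{D^{sn}}$, by the functoriality of seminormalization.

The function $\psi$ is regular outside $g^{-1}(x)$. It is not regular on all of
$D$, since $g_*\cO_D=\cO_V$. As $D$ is Cohen--Macaulay \cite[5.25]{KM}, there is a
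codimension one point $y\in D$ with $\psi\notin\cO_{D,y}$. Thus $g(y)=x$ and $D$ is
not normal at $y$. In case (2), $D$ is not seminormal at $y$.

Pass to the completed strict henselization of $\cO_{Y,y}$. This changes neither
these properties nor minimal log discrepancies. We get a two-dimensional klt
singularity, so the ring is $K[[u,v]]^G$, where $K$ is algebraically closed and
the finite group $G$ acts freely away from the origin. Let $D'=(f=0)$ be the
pullback of $D$ to $\Spec K[[u,v]]$. It is reduced and $D=D'/G$. Normality and
seminormality pass to rings of invariants. So $D'$ is singular, and in case (2) it
is not a node.

Since $f$ has multiplicity at least $2$, the blow-up of the origin has log
discrepancy at most $2-2c=2\epsilon$ with respect to $cD'$. In case (2) we may
assume that the quadratic part of $f$ is $u^2$ or $0$. Give $u,v$ the weights
$3,2$. Then $f$ has weight at least $6$, so the weighted blow-up has log
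discrepancy at most $5-6c=6\epsilon-1$.

The pair $(Y,cD)$ is lc, and passing to the quotient divides log discrepancies by
ramification indices \cite[5.20]{KM}. Replacing $cD$ by $\Delta\ge cD$ does not
increase them. So we obtain divisors over $Y$ with center $\overline{\{y\}}$ that
satisfy the same bounds for $(Y,\Delta)$. Their image in $X$ is
$\overline{\{x\}}$. \qed

\section{Reduction to codimension $k+2$}

\begin{prop}\label{key}
Assume $\epsilon:=\mld(V)<\frac16$ and put $c=1-\epsilon$. Let $x\in V$ satisfy
$H^k_x(C_V)\neq0$. Then there are an lc pair $(W,\Delta_W)$ with $W$
$\Q$-factorial and klt, a projective morphism $p\colon W\to X$, a reduced divisor
$B$ with $cB\le\Delta_W$, and a point $y\in p^{-1}(x)$ such that:
\begin{enumerate}
\item $y$ has codimension at most $k+2$ in $W$, and $(W,B)$ is not lc at $y$;
\item the image under $p$ of every lc center of $(W,\Delta_W)$ is an lc center
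in $X$;
\item if $S$ is an effective Cartier divisor on $X$ and $(Y,\Delta+g^*S)$ is lc,
then $p(W)\not\subset S$ and $(W,\Delta_W+p^*S)$ is lc.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: choosing an lc center.}
Let $Z_1,\dots,Z_r=X$ be the lc centers not contained in $V$, in order of
nondecreasing dimension. Put $X_0=V$ and $X_j=V\cup Z_1\cup\dots\cup Z_j$. Then
$\mld(X_j)\le\epsilon$, so every $X_j$ is seminormal by Theorem~\ref{zero}.

By (F1) we have $C_{X_r}=0$. Let $j\ge1$ be the least index with
$H^k_x(C_{X_j})=0$. Write
\[
T=X_{j-1},\qquad Z=Z_j,\qquad X'=X_j=T\cup Z.
\]
Then $H^k_x(C_T)\ne0$ and $H^k_x(C_{X'})=0$, so \eqref{tri} gives
\begin{equation}\label{nonzero}
H^{k+1}_x(C_{X',T})\neq0 .
\end{equation}
Let $I\subset\cO_{X'}$ be the ideal of $T$. It is supported on $Z$, so
$x\in Z\cap T$ by \eqref{ker}. By our ordering, $Z\not\subset T$, and $T$ contains
every lc center strictly contained in $Z$.

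\smallskip
\emph{Step 2: adjunction.}
Apply Lemma~\ref{model} to $T$ and $c$, so that $D=g^{-1}(T)$. Let $F$ be minimal
among the lc centers of $(Y,\Delta)$ with $g(F)=Z$, allowing $F=Y$. Since
$F\not\subset D$, it is also an lc center of the dlt pair $(Y,\Delta-cD)$. By
\cite[4.16]{Kol13} there is a chain
\[
Y=F_0\supset F_1\supset\dots\supset F_s=F
\]
of normal lc centers of this dlt pair, each a divisor in the preceding one. Put
$\Delta_0=\Delta$, and define $\Delta_{i+1}$ by adjunction:
$K_{F_{i+1}}+\Delta_{i+1}=(K_{F_i}+\Delta_i)|_{F_{i+1}}$. The divisor $F_{i+1}$ has
coefficient $1$ in $\Delta_i$, as one checks outside $D$. The pairs
$(F_i,\Delta_i)$ are lc, and their lc centers are lc centers of $(Y,\Delta)$
\cite[\S4.1]{Kol13}.

Since $D$ is $\Q$-Cartier, $D\cap F_i$ has pure codimension one in $F_i$. We claim
that each of its components has coefficient at least $c$ in $\Delta_i$. This holds
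for $i=0$. By induction, a component $P$ of $D\cap F_{i+1}$ lies in a component of
$D\cap F_i$ with coefficient $b\ge c$, and that component is not $F_{i+1}$. By the
formula for the different \cite[16.6--16.7]{Ket}, the coefficient of $P$ in
$\Delta_{i+1}$ is either $1$ or
\[
1-\frac1m+\frac1m\sum_l n_lb_l .
\]
Here $m$ and the $n_l$ are positive integers, and the $b_l$ are the coefficients
of the components of $\Delta_i-F_{i+1}$ containing $P$. This number is at least
$1-\frac{1-b}{m}\ge b$, which proves the claim.

By the minimality of $F$, every proper lc center of $(F,\Delta_s)$ maps onto an lc
center strictly contained in $Z$. So it maps into $T$.

\smallskip
\emph{Step 3: constructing $W$.}
Let $F\to\tilde Z\xrightarrow{\tau}Z$ be the Stein factorization, and put
$\tilde T=\tau^{-1}(T)$. Then $(F,\Delta_s)\to\tilde Z$ is a crepant log structure
and $\emptyset\ne\tilde T\ne\tilde Z$. Each component of $\tilde T$ is the image of
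a component of $D\cap F$. So $\mld(\tilde T)\le\epsilon$ by the claim.

Apply Lemma~\ref{model} to $\tilde T$ and $c$. We get a crepant model
$h\colon(W,\Delta_W)\to\tilde Z$ and a reduced divisor $B=h^{-1}(\tilde T)$ such
that $cB\le\Delta_W$ and $-B$ is semiample. Put $p=\tau\circ h$.

Assertion (2) follows from Step 2. In the situation of (3), $S$ contains no lc
center, so $Z\not\subset S$. Log canonicity of $(Y,\Delta+g^*S)$ is preserved by
the two crepant modifications and by the adjunctions. This proves (3).

Every proper lc center of $(W,\Delta_W)$ maps into $T$, hence lies in $B$.
Therefore $(W,\Delta_W-cB)$ is klt.

\smallskip
\emph{Step 4: splitting.}
Regard $p$ as a morphism to $X'$. Let $\nu\colon Z^\nu\to Z$ be the normalization,
and put $T^\nu=\nu^{-1}(T)$. The natural map $I\to Rp_*\cO_W(-B)$ factors as
\[
I\xrightarrow{\ \alpha\ }\nu_*I_{T^\nu}\xrightarrow{\ \beta\ }
\tau_*I_{\tilde T}=\tau_*h_*\cO_W(-B)\xrightarrow{\ \gamma\ }Rp_*\cO_W(-B).
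\]

The map $\alpha$ is an isomorphism. It is clearly injective. Conversely, take a
function on $Z^\nu$ vanishing on $T^\nu$, and extend it by zero to the other
components of the normalization of $X'$. By (F2), $X'\setminus T$ is normal. So the
extended function is constant on the fibers of the normalization over closed
points. Since $X'$ is seminormal, it descends to a regular function on $X'$, and
this function vanishes on $T$.

The map $\beta$ has a left inverse, namely the normalized trace of the finite
surjection of normal varieties $\tilde Z\to Z^\nu$. Indeed, the trace of a
function vanishing on $\tilde T$ vanishes on $T^\nu$.

For $\gamma$, choose a general effective $H\sim_\Q-(1-c)B$ such that
$(W,\Gamma)$ is klt, where $\Gamma=\Delta_W-cB+H$. Then $-B\sim_\Q K_W+\Gamma$. So
$\gamma$ has a left inverse by (F3).

Thus $I\to Rp_*\cO_W(-B)$ has a left inverse. By \eqref{nonzero},
Lemma~\ref{descent} applies to $(X',T)$ with $m=k+2$. It gives the point $y$
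in (1).
\end{proof}

\section{Proofs of Theorems~\ref{main} and \ref{first}}

\begin{proof}[Proof of Theorem~\ref{main}]
We prove the general statement by induction on $k$. Isolated points of $V$ play no
role, so the case $k=0$ follows from Theorem~\ref{zero}.

Let $k\ge1$. Since $\lcg$ is decreasing, the hypothesis for $k$ implies the
hypothesis for $k-1$. So $\delta^j(V)=0$ for $j<k$. By \eqref{ass}, it remains to
show that $H^k_x(C_V)=0$ for every $x\in V$.

Let $V'$ be the union, possibly empty, of the components of dimension at least
$k+1$. Suppose that $H^k_x(C_{V'})\neq0$. We have $\mld(V')<\lcg(k+2)<\frac16$, so
Proposition~\ref{key} applies to $V'$. It gives an lc pair $(W,cB)$ with
$c>1-\lcg(k+2)$, and a point of codimension at most $k+2$ where $(W,B)$ is not lc.
This contradicts Lemma~\ref{gap}(1). Hence $H^k_x(C_{V'})=0$.

The ideal $I_{V'}\subset\cO_V$ has support of dimension at most $k$. So
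$H^{k+1}_x(I_{V'})=0$, and $H^k_x(C_{V,V'})=0$ by \eqref{ker}. Now \eqref{tri}
gives $H^k_x(C_V)=0$.
\end{proof}

\begin{rem}
Theorem~\ref{main} and Corollary~\ref{corDB} also hold for real boundaries with
$K_Y+\Delta\sim_{\mathbb R,g}0$, as allowed in \cite{KK25}. Locally on $X$, such a
$\Delta$ lies in a rational polytope of lc boundaries whose rational points define
crepant log structures in our sense. The hypotheses are finitely many strict
inequalities on log discrepancies, so they hold at a nearby rational point.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{first}]
For $k=0$ both parts follow from Theorem~\ref{zero}, because every point of $S$ has
$\mld\ge1$.

Let $k\ge1$. Then $\mld(V)<\frac16$, and $\delta^j(V)=0$ for $j<k$ by
Theorem~\ref{main}. So $H^k_x(C_V)\ne0$ by \eqref{ass}. Take $W,B,c,p,y$ from
Proposition~\ref{key}.

(1) Put $b=1-\lcg(k+2)$, so that $b\le c$. The pair $(W,bB)$ is lc. By
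Lemma~\ref{gap}(1), $(W,b'B)$ is not lc at $y$ for any $b'>b$. So $y$ lies on an lc
center of $(W,bB)$ contained in $B$. Let $y'$ be its generic point. Then $(W,B)$ is
not lc at $y'$. Since $b>1-\lcg(k+1)$, Lemma~\ref{gap}(1) shows that $y'$ has
codimension at least $k+2$. Hence $y'=y$. As $bB\le\Delta_W$, the closure of $y$ is
an lc center of $(W,\Delta_W)$. Proposition~\ref{key}(2) gives $\mld(x)=0$.

(2) Suppose $x\in S$. Put $S_W=p^*S$, so that $y\in S_W$. By
Proposition~\ref{key}(3) the pair $(W,S_W+cB)$ is lc. In particular, the Cartier
divisor $S_W$ is reduced and has no component in common with $B$. Let $N$ be its
normalization, and write $K_N+\Sigma=(K_W+S_W)|_N$.

Consider a codimension one point of $S_W$. If $(W,S_W)$ is plt there, then $S_W$
is regular there, and so is $W$. Then $B$ is Cartier at this point and $\Sigma$ has
coefficient $0$. Otherwise the point is the generic point of an lc center of
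$(W,S_W)$. Then it does not lie in $B$, and $\Sigma$ has coefficient $1$ above it.
So $\Sigma$ is reduced and $B|_N$ is a $\mathbb Z$-divisor.

The pair $(N,\Sigma+cB|_N)$ is lc, we have $c>1-\lcg(k+1)$, and the points of $N$
over $y$ have codimension at most $k+1$. By Lemma~\ref{gap}(1), $(N,\Sigma+B|_N)$
is lc at these points. By inversion of adjunction for log canonicity \cite{Kaw},
$(W,S_W+B)$ is lc at $y$. This contradicts Proposition~\ref{key}(1).
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Proposition~\ref{sharp}]
We start from the example in \cite[Rem.~3.3]{KK25}. Put $\gamma=\lcg(k+2)$, and
take $(U,B)$ of dimension $k+2$ as in Lemma~\ref{gap}(2). Since
$1-\gamma>\frac12$, the divisor $B$ is reduced. It has $\mld(B)=\gamma$ in the lc
pair $(U,(1-\gamma)B)$.

First we check that $B$ is not Du Bois. If it were, then
$\DB_{U,B}\cong\cO_U(-B)$, because $U$ is Du Bois. Choose a proper closed subset
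$R\supset B$ and a resolution $\pi\colon U'\to U$ that is an isomorphism outside
$R$, such that $E=\pi^{-1}(R)$ is a simple normal crossing divisor. Then
$\DB_{U,R}\cong R\pi_*\cO_{U'}(-E)$ \cite[\S6.1]{Kol13}. Dualizing the natural map
$\DB_{U,R}\to\DB_{U,B}$ gives a map $\omega_U(B)\to\pi_*\omega_{U'}(E)$ that is the
identity outside $R$. As $K_U+B$ is Cartier, this says that $(U,B)$ is lc, which is
false.

Let $j$ be the least index with $\delta^j(B)\ne0$. By \eqref{ass} and \eqref{ker},
$H^{j+1}_x(\cO_B)\neq0$ for some $x$. So $j\le\dim B-1=k$. On the other hand
$\gamma<\lcg(k+1)$, so $j\ge k$ by Theorem~\ref{main}. Hence $\delta^k(B)\neq0$.

Now put
\[
X=U\times\A^{d-k-1}\times\A^{n-d-1},\qquad V=B\times\A^{d-k-1}\times\{0\}.
\]
Let $\Delta$ be the sum of the pullback of $(1-\gamma)B$ and the pullbacks of the
coordinate hyperplanes of the last factor. Then $(X,\Delta)$ is lc of dimension
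$n$, and $V$ has pure dimension $d$. At the generic points of $V$ the pair has
simple normal crossings with coefficients $1-\gamma,1,\dots,1$. So
$\mld(V)=\gamma$. Finally, $\delta^k(V)$ is the pullback of $\delta^k(B)$, as one
sees by multiplying a hyperresolution of $B$ by $\A^{d-k-1}$. So
$\delta^k(V)\ne0$.
\end{proof}

\end{document}
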